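\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Note}{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\wG}{\widetilde\Gamma}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of the Savchuk--Shkalikov asymptotics]
{A short proof of the Savchuk--Shkalikov asymptotics for systems and for
equations with distribution coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

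\begin{document}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the theorem of Savchuk and
Shkalikov \cite[Theorem~1]{SS} on the behaviour, for large complex $\la$, of a
fundamental matrix of the $n\times n$ system
\begin{equation}\label{sys}
\mathbf y'=\bigl(\la\rho(x)B+A(x)+C(x,\la)\bigr)\mathbf y,\qquad x\in[0,1].
\end{equation}
Our assumptions are those of \cite{SS}, except that the numbers $b_j$ may vanish.
\begin{itemize}
\item[(i)] $B=\diag\{b_1,\dots,b_n\}$ is constant, with complex entries that need
not be distinct; $\rho\in L_1[0,1]$ and $\rho>0$ almost everywhere.
\item[(ii)] The entries of $A$ and of $C(\cdot,\la)$ belong to $L_1[0,1]$.
\item[(iii)] $\gamma(\la):=\|C(\cdot,\la)\|_{L_1}\to0$ as $\la\to\infty$.
\end{itemize}
We also prove the second main result of that paper \cite[Theorem~4]{SS}. It concerns
the equation
\begin{equation}\label{ode}
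l(y):=\sum_{k,s=0}^m\bigl(\tau_{ks}\,y^{(m-k)}\bigr)^{(m-s)}=\la^{2m}\varrho(x)y,
\end{equation}
in which $\tau_{ks}$ is the distributional derivative of order $\min\{k,s\}$ of a
square integrable function. Statements of \cite{SS} are quoted from the arXiv text.

The subject goes back to Birkhoff \cite{Bir} and Tamarkin \cite{Tam}. One rewrites
\eqref{sys} as an integral equation and solves it by iteration. When $A$ is only
summable, the integral operator need not be a contraction, however large $\la$ is.
The established remedy, used by Rykhlov \cite{Ry}, by Savchuk and Shkalikov \cite{SS},
and on the half-line by Kuznetsova \cite{Ku}, is to show that the square of the
operator is a contraction. In \cite{SS} this is done by changing the order of
integration and estimating $n^3$ oscillatory kernels in two variables, with four
arrangements of the limits of integration. The remainder estimates are then extracted
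from the first three iterates. Further developments include the work of Kosarev and
Shkalikov \cite{KS} on variable diagonal leading matrices, and that of Gomilko and
Rzepnicki \cite{GR} on sharp asymptotics for the Dirac system in a half-plane.

Our proof does not square any operator. We take the first iterate $I+S$ and use it as
a change of the unknown. This replaces the summable perturbation $Q$ essentially by
the product $QS$, which tends to zero in $L_1$ by the Riemann--Lebesgue lemma.
Ordinary iteration then applies and gives a single estimate, \eqref{main} below. All
the remainder bounds follow from it by H\"older's inequality. The kernels in two
variables disappear from the proof, and also from the bounds. One constant in
\cite[Theorem~1]{SS} needs a correction, which is explained in Remark~\ref{r:one}.
The longer expansions of \cite[Theorem~2]{SS} are not considered here.

The device is borrowed from the theory of asymptotic integration as $x\to\infty$. It
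is the transformation of Harris and Lutz \cite{HL}, followed by the argument of
Levinson \cite{Le}. Simonov \cite{Si} uses this transformation in a problem with a
small parameter. For smooth coefficients it is also classical to factor out a
truncated formal series in $\la^{-1}$; see \cite[\S2.5]{Yu}. Our contribution is the
observation that the Harris--Lutz substitution, built from the Green operator of the
sector, proves the theorem of \cite{SS} with no smoothness at all. For equation
\eqref{ode}, the paper \cite{SS} quotes the regularization theorem of Mirzoev and
Shkalikov \cite{MS}. We derive what is needed from the Leibniz rule. This follows
Vladimirov \cite{Vl} and Bondarenko \cite{Bo} and is not new.

Section~2 introduces the sectors and the Green operator. Section~3 contains the
theorem for systems, and Section~4 applies it to equation \eqref{ode}. Beyond
elementary analysis, the proofs use only the unique solvability of the Cauchy problem
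for linear systems with summable coefficients.

\section{Auxiliary results}

For a matrix $X$ put $|X|=\max_j\sum_k|X_{jk}|$. This norm is submultiplicative and
$|I|=1$. For a matrix function, $\|X\|_\mu$ is the norm of $|X(\cdot)|$ in
$L_\mu[0,1]$. The letter $c$ denotes constants independent of $x$ and $\la$. We put
$$
p(x)=\int_0^x\rho(t)\,dt,\qquad \cE(x,\la)=e^{\la p(x)B}.
$$

The lines $\Re((b_j-b_k)\la)=0$, where $b_j\ne b_k$, cut the plane into open sectors.
If there are no such lines, the only sector is $\mathbb C$. Fix a sector $\Gamma$ and
number the unknowns so that $\Re(b_1\la)\ge\dots\ge\Re(b_n\la)$ in $\Gamma$. We work
in an arbitrary translate $\wG=\Gamma-\la_*$, $\la_*\in\mathbb C$. The extended
sectors of \cite{SS} are obtained by taking $\la_*$ on the bisector of $\Gamma$. Since
$\la+\la_*\in\Gamma$ for $\la\in\wG$, we have
\begin{equation}\label{order}
\Re((b_j-b_k)\la)\ge-h\quad(j\le k,\ \la\in\wG),\qquad
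\text{where }h=|\la_*|\max_{j,k}|b_j-b_k|.
\end{equation}

For absolutely continuous matrix functions define
$$
\partial X=X'-\la\rho\,(BX-XB).
$$
Both the derivative and the commutator obey the product rule, so
\begin{equation}\label{prod}
\partial(X_1X_2)=(\partial X_1)X_2+X_1\,\partial X_2,\qquad \partial I=0.
\end{equation}
Let $x_{jk}=1$ for $j<k$ and $x_{jk}=0$ for $j\ge k$. Define the Green operator
$G=G(\la)$ on summable matrix functions by
\begin{equation}\label{green}
(GF)_{jk}(x)=\int_{x_{jk}}^x e^{(b_j-b_k)\la(p(x)-p(t))}F_{jk}(t)\,dt .
\end{equation}

\begin{Lemma}\label{l:G}
Let $F\in L_1$, $\la\in\wG$ and $K=e^{hp(1)}$. Then $GF$ is absolutely continuous,
\begin{equation}\label{Gbound}
\partial(GF)=F,\qquad \|GF\|_\infty\le K\|F\|_1 .
\end{equation}
If $F$ does not depend on $\la$ and $F_{jk}=0$ whenever $b_j=b_k$, then
$\|GF\|_\infty\to0$ as $\la\to\infty$ in $\wG$.
\end{Lemma}

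\begin{proof}
Put $z=(b_j-b_k)\la$. The entry \eqref{green} is $e^{zp(x)}$ times a primitive of
$e^{-zp}F_{jk}$. It is therefore absolutely continuous, with derivative
$z\rho\,(GF)_{jk}+F_{jk}$. This is the identity in \eqref{Gbound}. On the interval of
integration we have, by \eqref{order}, either $t\ge x$ and $\Re z\ge-h$, or $t\le x$
and $\Re z\le h$. In both cases the exponential has modulus at most $K$, which gives
the inequality.

Now let $b_j\ne b_k$, so that $z\to\infty$. Suppose first that $F_{jk}$ is $\rho$
times the indicator of an interval. On that interval the integrand in \eqref{green}
is the $t$-derivative of $-z^{-1}e^{z(p(x)-p(t))}$, whence
$|(GF)_{jk}(x)|\le2K/|z|$ for all $x$. Linear combinations of such functions are
dense in $L_1[0,1]$, because $\rho>0$ almost everywhere and step functions are dense
in $L_1(\rho\,dt)$. The uniform bound \eqref{Gbound} extends the convergence to every
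$F_{jk}\in L_1[0,1]$.
\end{proof}

Let $D$ be the matrix with $D_{jk}=A_{jk}$ if $b_j=b_k$, and $D_{jk}=0$ otherwise.
Let $M$ be the solution of
$$
M'=DM,\qquad M(0)=I.
$$
As a fundamental matrix, $M$ is invertible, and $M^{\pm1}$ are continuous on $[0,1]$.
Since $D$ commutes with $B$, the functions $BM$ and $MB$ solve the same Cauchy
problem. Hence $M^{\pm1}$ commute with $B$, that is, their $(j,k)$ entries vanish
when $b_j\ne b_k$. Put
$$
Q=M^{-1}(A-D)M,\qquad R=M^{-1}CM,\qquad S=GQ .
$$
A term $(M^{-1})_{jr}(A-D)_{rs}M_{sk}$ of $Q_{jk}$ can be nonzero only if
$b_j=b_r\ne b_s=b_k$. Thus the last assertion of Lemma~\ref{l:G} applies to $Q$, and
\begin{equation}\label{small}
\|S\|_\infty\to0,\qquad \|R\|_1\le c\,\gamma(\la)\to0
\qquad(\la\to\infty,\ \la\in\wG).
\end{equation}
The remainders will be measured by the entries of $S$:
\begin{equation}\label{ups}
\Upsilon(x,\la)=\max_{j,k}|S_{jk}(x,\la)|,\qquad
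\Theta_\mu(\la)=\max_{j,k}\|S_{jk}(\cdot,\la)\|_{L_\mu},\quad 1\le\mu\le\infty .
\end{equation}

\section{The main result for systems}

\begin{Theorem}\label{t:sys}
Assume {\rm(i)--(iii)}. There is $\la_0$ such that for $\la\in\wG$, $|\la|>\la_0$,
system \eqref{sys} has a fundamental matrix
\begin{equation}\label{main}
Y=M(I+S+H)\,\cE,\qquad \|H\|_\infty\le c\bigl(\|QS\|_1+\gamma(\la)\bigr).
\end{equation}
Write it as $Y=M\cE+\cA\cE$. Then
\begin{equation}\label{e:inf}
\|\cA\|_\infty\le c\bigl(\Theta_\infty(\la)+\gamma(\la)\bigr)\to0
\qquad(\la\to\infty).
\end{equation}
If $A-D\in L_{\mu'}$, where $1\le\mu'\le\infty$ and $1/\mu+1/\mu'=1$, then
\begin{gather}
\max_{j,k}\bigl|(M^{-1}\cA)_{jk}(x,\la)\bigr|
\le\Upsilon(x,\la)+c\bigl(\Theta_\mu(\la)+\gamma(\la)\bigr),\label{e:one}\\
|\cA(x,\la)|\le c\bigl(\Upsilon(x,\la)+\Theta_\mu(\la)+\gamma(\la)\bigr),\qquad
\|\cA\|_\mu\le c\bigl(\Theta_\mu(\la)+\gamma(\la)\bigr).\label{e:mu}
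\end{gather}
\end{Theorem}

\begin{proof}
\textit{Step 1. The substitution.}
We have $M'=DM$, $\cE'=\la\rho B\cE$ and $MB=BM$. Therefore $Y=MZ\cE$ satisfies
\eqref{sys} if and only if
\begin{equation}\label{Z}
\partial Z=(Q+R)Z .
\end{equation}
By \eqref{small} we may assume that $\|S\|_\infty\le1/2$, so that
$\|(I+S)^{-1}\|_\infty\le2$. Put $Z=(I+S)U$. Since $\partial S=Q$, the product rule
\eqref{prod} gives $\partial Z=QU+(I+S)\,\partial U$. The term $QU$ cancels from the
two sides of \eqref{Z}, which becomes
\begin{equation}\label{U}
\partial U=NU,\qquad N=(I+S)^{-1}\bigl(QS+R(I+S)\bigr).
\end{equation}
The new coefficient is small. Indeed, $\|QS\|_1\le\|Q\|_1\|S\|_\infty$, so
\eqref{small} gives
$$
\|N\|_1\le2\|QS\|_1+3\|R\|_1\to0 .
$$

\textit{Step 2. Contraction.}
Increase $\la_0$ so that $K\|N\|_1\le1/3$. By \eqref{Gbound}, the operator
$U\mapsto G(NU)$ has norm at most $1/3$ on continuous matrix functions. Hence the
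equation $U=I+G(NU)$ has a solution, and
$$
\|U\|_\infty\le\tfrac32,\qquad \|U-I\|_\infty\le\tfrac32K\|N\|_1\le\tfrac12 .
$$
By Lemma~\ref{l:G}, $U$ is absolutely continuous and satisfies \eqref{U}. Both $I+S$
and $U$ are invertible, so $Y=M(I+S)U\cE$ is a fundamental matrix. It has the form
\eqref{main} with $H=(I+S)(U-I)$, because $\|H\|_\infty\le\frac94K\|N\|_1$.

\textit{Step 3. H\"older's inequality.}
If $A-D\in L_{\mu'}$, then $Q\in L_{\mu'}$ and
$$
\|QS\|_1\le\|Q\|_{\mu'}\|S\|_\mu\le c\,\Theta_\mu(\la).
$$
Thus $M^{-1}\cA=S+H$ with $\|H\|_\infty\le c(\Theta_\mu(\la)+\gamma(\la))$. This
gives \eqref{e:one} and, as $M$ is bounded, \eqref{e:mu}. The case $\mu'=1$ is always
available, and together with \eqref{small} it gives \eqref{e:inf}.
\end{proof}

The following remarks compare the result with \cite{SS}. The proofs do not depend on
them.

\begin{Note}\label{r:compare}
The bounds in \cite{SS} are expressed through the kernels
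$$
\upsilon_{jkl}(\xi,x,\la)=\pm\int Q_{jl}(t)\,
e^{(b_l-b_k)\la(p(t)-p(\xi))+(b_j-b_k)\la(p(x)-p(t))}\,dt .
$$
The integral is over those $t$ between $x_{jk}$ and $x$ for which $\xi$ lies between
$x_{lk}$ and $t$. In particular, $|\upsilon_{jkk}(0,x,\la)|=|S_{jk}(x,\la)|$. The
function $\Upsilon(x,\la)$ of \cite{SS} is the one in \eqref{ups}. The other two
quantities used there are
$$
\Upsilon(\la)=\max_{j,k,l,\xi,x}|\upsilon_{jkl}|\ge\Theta_\infty(\la),\qquad
\Upsilon_\mu(\la)=\max_{j,k,l}\|\upsilon_{jkl}\|_{L_\mu([0,1]^2)}+\Theta_\mu(\la).
$$
So \eqref{e:inf}--\eqref{e:mu} remain true with $\Upsilon$ and $\Upsilon_\mu$ in place
of $\Theta_\infty$ and $\Theta_\mu$. This is \cite[Theorem~1]{SS}, with the
correction described next.
\end{Note}

\begin{Note}\label{r:one}
In \cite{SS} the pointwise bound with coefficient $1$ at $\Upsilon(x,\la)$ is stated
for the entries of $\cA$. It is proved there for the entries of $M^{-1}\cA$, as in
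\eqref{e:one}. For $\cA$ itself a constant factor, as in \eqref{e:mu}, is necessary.
To see this, take $\rho=1$, $C=0$, $\mu=2$, $\la\to+\infty$ and
$$
B=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad
A=\begin{pmatrix}1&0\\q&1\end{pmatrix},\qquad q(t)=(1-t)^{-1/4}.
$$
Then $M=e^xI$, and the only nonzero entry of $S$ is
$s(x)=\int_0^xe^{-\la(x-t)}q(t)\,dt$. Each $|\upsilon_{jkl}|$ is bounded by $s(x)$ or
by $s(\xi)$, so $\Upsilon_2(\la)=O(\la^{-1})$ by Young's inequality. On the other
hand, $\Upsilon(1,\la)=s(1)\asymp\la^{-3/4}$. For any matrix solution $Y$ there are
numbers $c_1(\la)$, $c_2(\la)$ with
$$
\cA_{11}=e^x(c_1-1),\qquad \cA_{21}=e^x\bigl(c_1s(x)+c_2e^{-\la x}\bigr).
$$
Suppose that $|\cA_{jk}|\le\Upsilon(x,\la)+c\,\Upsilon_2(\la)$. At $x=0$ this forces
$c_1\to1$ and $c_2\to0$. Then $\cA_{21}(1,\la)=(e+o(1))\Upsilon(1,\la)$, which
contradicts the same inequality at $x=1$.
\end{Note}

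\begin{Note}
Our $Y$ is the matrix constructed in \cite{SS}. Indeed, $S$ and $U-I$ are strictly
upper triangular at $x=0$ and lower triangular at $x=1$. The same then holds for
$Z-I=S+(U-I)+S(U-I)$. Together with \eqref{Z}, this gives $Z=I+G((Q+R)Z)$, which is
the integral equation solved there.

If $\la\mapsto C(\cdot,\la)\in L_1$ is holomorphic, then so is
$\la\mapsto Y(\cdot,\la)\in W_1^1$. Indeed, $G\colon L_1\to L_\infty$ is entire in
$\la$, so $S\in L_\infty$ and $N\in L_1$ are holomorphic. The Neumann series for $U$
converges uniformly in $\la$. Hence $Y\in L_\infty$ is holomorphic, and by
\eqref{sys} so is $Y'\in L_1$.
\end{Note}

\section{Asymptotics for equations with distribution coefficients}

Let $n=2m$. In equation \eqref{ode} we assume that
\begin{equation}\label{cond}
\begin{gathered}
\tau_{00}=(-1)^m\tau_0,\qquad \tau_0,\varrho\in W_1^1[0,1],\qquad
\tau_0,\varrho>0\ \text{ on }[0,1],\\
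\tau_{ks}=T_{ks}^{(\nu)},\qquad \nu=\min\{k,s\},\qquad T_{ks}\in L_2[0,1].
\end{gathered}
\end{equation}
The opposite sign of $\tau_{00}$ is reduced to this one by a rotation of $\la$. A
solution is a function $y\in W_2^m[0,1]$ satisfying \eqref{ode} in the sense of
distributions. As usual, for $T\in L_2$ and $f\in W_2^\nu$ the product $T^{(\nu)}f$
is the functional $\phi\mapsto(-1)^\nu\int T\,(f\phi)^{(\nu)}dx$. By the Leibniz rule,
\begin{equation}\label{leib}
\bigl(\tau_{ks}y^{(m-k)}\bigr)^{(m-s)}
=\sum_{r=0}^\nu(-1)^r\binom\nu r\bigl(T_{ks}\,y^{(m-k+r)}\bigr)^{(m-s+\nu-r)} .
\end{equation}
Both orders of differentiation on the right are at most $m$. They are both equal to
$m$ only if $k=s=0$. Collecting terms, we obtain
\begin{equation}\label{div}
(-1)^ml(y)=\sum_{s=0}^m(L_sy)^{(m-s)},\qquad L_sy=\sum_{k=0}^mg_{ks}\,y^{(m-k)},
\end{equation}
where $g_{ks}\in L_2$ and $g_{00}=\tau_0$. Define the quasi-derivatives by Horner's
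scheme:
$$
y^{[j]}=y^{(j)}\ \ (j<m),\qquad y^{[m]}=L_0y,\qquad
y^{[m+s]}=\bigl(y^{[m+s-1]}\bigr)'+L_sy\ \ (1\le s\le m).
$$
Then $y^{[n]}=(-1)^ml(y)$.

\begin{Proposition}\label{p:reg}
The formulas $v_j=y^{[j-1]}$, $1\le j\le n$, give a bijection between the solutions
of \eqref{ode} and the absolutely continuous solutions of the system
\begin{equation}\label{v}
\begin{aligned}
v_j'&=v_{j+1},&&1\le j<m,\\
v_m'&=\frac1{\tau_0}\Bigl(v_{m+1}-\sum_{k=1}^mg_{k0}\,v_{m+1-k}\Bigr),\\
v_{m+s}'&=v_{m+s+1}-\frac{g_{0s}}{\tau_0}\,v_{m+1}
-\sum_{k=1}^m\Bigl(g_{ks}-\frac{g_{k0}g_{0s}}{\tau_0}\Bigr)v_{m+1-k},&&1\le s\le m,
\end{aligned}
\end{equation}
where $v_{n+1}$ stands for $(-1)^m\la^n\varrho\,v_1$. All coefficients of this system
are summable.
\end{Proposition}

\begin{proof}
The coefficients are summable because $g_{ks}\in L_2$. Let $y$ solve \eqref{ode}.
Then $y^{[n]}$ and all $L_sy$ are summable. Hence $y^{[n-1]},\dots,y^{[m]}$ are, in
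turn, absolutely continuous. The second line of \eqref{v} is the definition of
$y^{[m]}$, solved for $y^{(m)}$. The third line is $v_{m+s}'=v_{m+s+1}-L_sy$ with this
value of $y^{(m)}$ inserted.

Conversely, let $v$ solve \eqref{v} and put $y=v_1$. The first two lines give
$y\in W_2^m$ and $v_j=y^{[j-1]}$ for $j\le m+1$. The third line then gives
$v_{m+s+1}=y^{[m+s]}$ for $s=1,\dots,m$. For $s=m$ this is \eqref{ode}.
\end{proof}

Let $\omega_1,\dots,\omega_n$ be the roots of $\omega^n=(-1)^m$. Take $b_j=\omega_j$,
and choose the sector $\wG$ and the numbering as in Section~2. Put
$\rho=(\varrho/\tau_0)^{1/n}$ and
$$
d_j=\begin{cases}\rho^{j-1},&j\le m,\\ \tau_0\rho^{j-1},&j>m,\end{cases}\qquad
w=\varrho^{\frac{1-n}{2n}}\,\tau_0^{-\frac1{2n}}
\exp\Bigl(-\frac1n\int_0^x\frac{g_{10}+g_{01}}{\tau_0}\,dt\Bigr).
$$
Let $Q$ be the matrix with zero diagonal and with off-diagonal entries
\begin{equation}\label{Q}
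Q_{jk}=\frac1{n(1-\eps)}\Bigl(\frac{\varrho'}{\varrho}-\eps^m\frac{\tau_0'}{\tau_0}\Bigr)
-\frac{\eps^{m-1}g_{10}+\eps^mg_{01}}{n\tau_0},\qquad \eps=\frac{\omega_k}{\omega_j}.
\end{equation}
Define $\Upsilon(x,\la)$ and $\Theta_\mu(\la)$ by \eqref{ups} with $S=GQ$.

\begin{Theorem}\label{t:ode}
Assume \eqref{cond}, and let $Q\in L_{\mu'}$, $1/\mu+1/\mu'=1$. This holds whenever
$\varrho',\tau_0',g_{10},g_{01}\in L_{\mu'}$, and in particular always for $\mu'=1$.
Then for all large $\la\in\wG$ equation \eqref{ode} has a fundamental system of
solutions $y_1,\dots,y_n$ such that
\begin{equation}\label{final}
y_k^{[j]}(x,\la)=\la^je^{\omega_k\la p(x)}
\bigl(\omega_k^j\,d_{j+1}(x)\,w(x)+\zeta_{jk}(x,\la)\bigr),\qquad0\le j\le n-1,
\end{equation}
where
$$
|\zeta_{jk}(x,\la)|\le c\bigl(\Upsilon(x,\la)+\Theta_\mu(\la)+|\la|^{-1}\bigr),\qquad
\|\zeta_{jk}(\cdot,\la)\|_{L_\mu}\le c\bigl(\Theta_\mu(\la)+|\la|^{-1}\bigr).
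$$
\end{Theorem}

\begin{proof}
We diagonalize the leading part of \eqref{v} by the same change of variables as in
\cite{SS}. First put $v_j=\la^{j-1}d_ju_j$. This multiplies the $(j,k)$ coefficient
by $\la^{k-j}d_k/d_j$ and subtracts $d_j'/d_j$ on the diagonal. There are no entries
above the superdiagonal, and each superdiagonal entry becomes $\la\rho$. The term
$(-1)^m\la^n\varrho$ in position $(n,1)$ becomes $(-1)^m\la\rho$. All other terms
below the diagonal are $O(|\la|^{-1})$ in $L_1$. Thus
$$
u'=\bigl(\la\rho P+\diag\{f_1,\dots,f_n\}+O(|\la|^{-1})\bigr)u,\qquad
f_j=-\frac{d_j'}{d_j}-\frac{\delta_{jm}\,g_{10}+\delta_{j,m+1}\,g_{01}}{\tau_0},
$$
where $P$ has ones on the superdiagonal, $(-1)^m$ in position $(n,1)$, and zeros
elsewhere.

The matrix $\Omega=(\omega_k^{j-1})_{j,k=1}^n$ satisfies $P\Omega=\Omega B$ and
$\Omega^{-1}=n^{-1}\Omega^*$. So the substitution $u=\Omega\mathbf y$ leads to a
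system \eqref{sys} with
$$
\gamma(\la)=O(|\la|^{-1}),\qquad
A_{jk}=\frac1n\sum_{r=0}^{n-1}f_{r+1}\Bigl(\frac{\omega_k}{\omega_j}\Bigr)^{r}.
$$
Since $d_1\cdots d_n=\tau_0^{1/2}\varrho^{(n-1)/2}$, every diagonal entry of $A$
equals $w'/w$. The $\omega_j$ are distinct, so $M=(w/w(0))I$, and $M^{-1}(A-D)M$ is
the off-diagonal part of $A$. This part is \eqref{Q}, because
$n\rho'/\rho=\varrho'/\varrho-\tau_0'/\tau_0$ and, for $\eps^n=1$, $\eps\ne1$,
$$
\sum_{r=0}^{n-1}r\eps^r=-\frac n{1-\eps},\qquad
\sum_{r=m}^{n-1}\eps^r=\frac{\eps^m-1}{1-\eps}.
$$
Take $Y$ from Theorem~\ref{t:sys}. Then $w(0)\,\Omega Y=w\,\Omega(I+S+H)\cE$ is a
fundamental matrix of the system for $u$. By Proposition~\ref{p:reg}, its columns
yield a fundamental system \eqref{final} with
$$
\zeta_{jk}=d_{j+1}w\sum_{r=1}^n\omega_r^j\,(S+H)_{rk}.
$$
The factor $d_{j+1}w$ is bounded and $S+H=M^{-1}\cA$. The estimates therefore follow
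from \eqref{e:mu}.
\end{proof}

\begin{Note}
Theorem~4 of \cite{SS} is stated for expressions in normal form. This is the case
$$
\tau_{kk}=(-1)^{m-k}\tau_k,\qquad
\tau_{k,k+1}=\tau_{k+1,k}=\ii(-1)^{m-k-1}\sigma_k,
$$
with all other $\tau_{ks}$ equal to zero, where $\tau_k=\cT_k^{(k)}$,
$\sigma_k=\cS_k^{(k)}$ and $\cT_k,\cS_k\in L_2$. Formula \eqref{leib} then gives
$$
g_{ks}=(-1)^k\binom{k+s}k\Bigl(\cT_{k+s}+\ii\,\frac{k-s}{k+s}\,\cS_{k+s-1}\Bigr),
\qquad1\le k+s\le m,
$$
and $g_{ks}=0$ for $k+s>m$. With these values the matrix of \eqref{v} at $\la=0$ is
the Mirzoev--Shkalikov matrix, so our quasi-derivatives are those of \cite{SS}.
Moreover, $g_{10}=-\cT_1-\ii\sigma_0$ and $g_{01}=\cT_1-\ii\sigma_0$. Hence the
exponential factor in $w$ is $\exp\bigl(\frac{2\ii}n\int_0^x\sigma_0/\tau_0\,dt\bigr)$,
and \eqref{Q} is the off-diagonal part of the matrix that defines the remainders in
\cite{SS}. In view of Remark~\ref{r:compare}, Theorem~\ref{t:ode} contains
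\cite[Theorem~4]{SS}.

For example, if $n=2$, then $\wG$ is any half-plane $\Im\la>-r$ or $\Im\la<r$, and
$$
w=(\varrho\tau_0)^{-1/4}\exp\Bigl(\ii\int_0^x\frac{\sigma_0}{\tau_0}\,dt\Bigr),\qquad
Q_{12}=Q_{21}=\frac{(\varrho\tau_0)'}{4\varrho\tau_0}+\frac{\cT_1}{\tau_0}.
$$
\end{Note}

\end{document}
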